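\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\core}{{\rm core}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\br}{\smallskip\noindent{\bf Remark.\ }}

\begin{document}

\title[Jordan-H\"older theorem and permutations with few cycles]{Jordan-H\"older theorem for imprimitivity systems of groups containing a permutation with few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal chains of imprimitivity systems of a transitive group containing a permutation with $k$ cycles. We prove that the factors of any two such chains have the same degrees and socles, apart from $O(\log k)$ exceptions, and that this order of magnitude is best possible. For $k=3$ we show that there are exactly two obstructions to the equality of all degrees. As an application we list all rational functions with three poles for which the first Ritt theorem fails.
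\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a complex rational function. A \emph{maximal decomposition} of $F$ is an expression $F=F_1\circ\dots\circ F_r$ in which each $F_i$ has degree at least two and is not a composition of two functions of smaller degree. Ritt \cite{ri} proved that, for a polynomial, any maximal decomposition can be turned into any other by repeatedly replacing two neighbouring factors by another pair with the same composition. When a rational function has this property, we say that \emph{the first Ritt theorem holds} for it.

This is a property of the monodromy group $G$ of $F$. Let $H$ be a point stabilizer in $G$. Up to changes of the intermediate coordinates, maximal decompositions of $F$ correspond to maximal chains of imprimitivity systems of $G$, that is, to maximal chains of subgroups
$$H=A_0<A_1<\dots<A_r=G.$$
The monodromy groups of the functions $F_i$ are the primitive groups induced by the $A_i$ on the cosets of $A_{i-1}$. We call them the \emph{factors} of the chain. A loop around infinity gives an element $h\in G$ whose cycles correspond to the poles of $F$. So one asks how far the factors can depend on the chain when $G$ contains a permutation with $k$ cycles.

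For $k=1$ they do not depend on it, except for their order \cite{mu}, \cite{zm}, \cite{mp}. The same holds if $G$ has a transitive Hamiltonian subgroup \cite{mp}; see also \cite{kz}, \cite{krz}. For $k=2$, Muzychuk and Pakovich \cite{mp} proved that the lattice $L(H,G)$ of subgroups between $H$ and $G$ is lower semimodular and that the degrees of the factors do not depend on the chain. The statement on degrees was found independently by Kuperberg and Zieve \cite{kz}, and the case of rational functions goes back to \cite{pa}, \cite{zi}. If the two cycles have different lengths, then the factors themselves are independent of the chain \cite{mp}. Both \cite{mp} and \cite{kz} observe that for $k=3$ even the length of a chain may vary, as it does for $S_4$ acting on $12$ points. Kuperberg and Zieve suggested that the counterexamples with three cycles are bounded in some sense and might be classified. We know of no general result for $k\geq 3$.

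In this paper we treat all values of $k$.

First, we carry out the classification for $k=3$ (Theorem \ref{three}). The lattice is lower semimodular, and the degrees are independent of the chain, unless one of two groups occurs as an interval: $S_4$ on $12$ points, or $S_3\wr C_2$ on $18$ points. This can happen only if the three cycles have the same length. It follows that the first Ritt theorem fails for a rational function with at most three poles if and only if, after a M\"obius change of variable, the function is a polynomial in
\begin{equation}\label{ff}
f_{12}=\frac{(z^4+2z^2-3)^3}{(z^2+1)^4}\qquad\text{or in}\qquad f_{18}=\frac{z^4(z-1)^2(z^2+1)^4}{(z^3+1)^6}.
\end{equation}
Up to a constant factor, $f_{12}$ is the example given in \cite{mp}. There is no such finite list of groups for $k\geq4$.

Further, we prove a Jordan-H\"older theorem with an error term for arbitrary $k$ (Theorem \ref{main}). There is an absolute constant $C$ such that, after at most $C\log k$ factors are deleted from each of two maximal chains, the remaining factors can be paired so that paired factors have the same degree and permutation equivalent socles. In particular, the lengths of two maximal decompositions of a rational function with $k$ poles differ by at most $C\log k$, whatever the degree of the function. Here and below logarithms are to base $2$. This theorem depends on the classification of finite simple groups, while the results for $k=3$ do not.

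In the Appendix we show that the order $\log k$ is optimal, already for lengths and for rational functions. The simplest examples suggest that the lengths of two chains should differ by at most $\log k$. We disprove this: any admissible constant is at least $4/\log 12=1.115\ldots$ We do not determine the best constant.

\section{Imprimitivity systems and cycles of permutations}

\subsection{Counting cycles}
All groups are finite, and fixed points count as cycles. A \emph{full cycle} is a permutation with one cycle. For $A\leq B$, let $B//A$ be the permutation group induced by $B$ on the right cosets of $A$. Let $\kappa(A,B)$ be the least number of cycles of an element of $B//A$, and $\ell(A,B)$ the greatest length of a chain of subgroups from $A$ to $B$. We write $\cong_p$ for permutation equivalence.

Let $H\leq A\leq G$ and $g\in G$. If the coset $Ax$ lies in a cycle of $g$ of length $a$, then $xg^ax^{-1}\in A$. We call it the \emph{local element} of this cycle.

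\begin{lemma}\label{loc}
The cycles of $g$ on the cosets of $H$ lying over the cycle of $Ax$ are in bijection with the cycles of the local element in $A//H$, and are $a$ times as long. In particular, $\kappa(H,G)\geq\kappa(H,A)\,\kappa(A,G)$.
\end{lemma}

\begin{proof}
Each of these cycles meets the fibre over $Ax$ in one cycle of $g^a$.
\end{proof}

If two permutations have cycles of lengths $a_i$ and $b_j$, then on the Cartesian product they act with $\sum_{i,j}\gcd(a_i,b_j)$ cycles. This is at least the product of their numbers of cycles. If they are conjugate permutations of $n$ points, it is at least $\sum_i a_i=n$.

\subsection{Groups containing a full cycle}

\begin{proposition}\label{bs}
\begin{enumerate}
\item[(a)] If $\AGL_f(p)$ contains a full cycle, then $f=1$ or $p^f=4$.
\item[(b)] A primitive group $P$ of degree $n$ containing a full cycle is either doubly transitive or a subgroup of $\AGL_1(n)$ with $n$ prime.
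\item[(c)] Such a group $P$ has a unique minimal normal subgroup, and this subgroup contains its centralizer in $P$. It is simple and primitive unless $n=4$ and $P=S_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
A full cycle in $\AGL_f(p)$ is represented by a unipotent matrix of size $f+1$ and order $p^f$. Hence $p^{f-1}\leq f$, which gives (a). Part (b) is due to Burnside and Schur \cite[\S3.5]{dm}. By another theorem of Burnside, the socle of a doubly transitive group is either elementary abelian and regular, or nonabelian simple and primitive \cite[\S4.1, \S7.2]{dm}. Together with (a) and (b) this gives (c).
\end{proof}

We will also use the case $k=1$ mentioned in the Introduction.

\begin{theorem}[{\cite{mu}, \cite{zm}, \cite[Theorem 2.10]{mp}}]\label{cyc}
If $\kappa(H,G)=1$, then the factors of any two maximal chains from $H$ to $G$ are the same up to order and permutation equivalence.
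\end{theorem}

\section{Groups containing a cyclic subgroup with three orbits}

\subsection{Pairs of maximal subgroups}
Let $E_{12}=S_4//\sg{(12)}$; this is $S_4$ acting on ordered pairs of distinct points. Let $E_{18}=(S_3\wr C_2)//(C_2\times C_2)$, where $C_2\times C_2\leq S_3\times S_3$. Both groups have maximal chains of lengths two and three:
\begin{gather*}
\sg{(12)}<S_3<S_4,\qquad \sg{(12)}<\sg{(12),(34)}<D_8<S_4,\\
C_2\times C_2<C_2\wr C_2<S_3\wr C_2,\qquad C_2\times C_2<C_2\times S_3<S_3\times S_3<S_3\wr C_2.
\end{gather*}
Element orders are at most $4$ in $E_{12}$ and at most $6$ in $E_{18}$. So every element has at least three cycles, and if there are exactly three, they all have length $4$ or all have length $6$, respectively. The elements with three cycles are the $4$-cycles of $S_4$ and the elements of order $6$ outside $S_3\times S_3$. In each group they form one conjugacy class.

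The bipartite graph in the next proof, and the idea of comparing neighbourhoods of its vertices, come from the treatment of two cycles in \cite{kz}.

\begin{proposition}\label{diamond}
Let $G\leq\Sym(\Omega)$ be transitive with point stabilizer $H$, and let $h\in G$ have at most three cycles. Let $A\neq B$ be maximal subgroups of $G$ with $A\cap B=H$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $G=AB$, and $H$ is maximal in $A$ and in $B$;
\item[(b)] $H=1$, $G$ is a Frobenius group $C_p\rtimes C_r$ with $p$ prime and $r\in\{2,3\}$, and $|A|=|B|=r$;
\item[(c)] $G$ is $\PSL_3(2)$ acting on the $21$ flags of the Fano plane, and $A,B$ are the stabilizers of a point and a line;
\item[(d)] $G\cong_p E_{12}$ or $G\cong_p E_{18}$.
\end{enumerate}
Moreover, if no two cycles of $h$ have the same length, then $G//A\cong_p B//H$ and $G//B\cong_p A//H$.
\end{proposition}

\begin{proof}
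We use induction on $|\Omega|$. Let $X$ and $Y$ be the sets of cosets of $A$ and $B$, so that $\Omega\subseteq X\times Y$. Let $X_i$ and $Y_j$ be the cycles of $h$ on $X$ and $Y$, and $a_i$ and $b_j$ their lengths.

Suppose that $K=\core_G(A)\neq1$. Then $K\not\leq B$, because $H$ is core-free. Hence $G=KB=AB$ and $B//H\cong_p G//A$; in particular $H$ is maximal in $B$. So if $A$ and $B$ both have nontrivial cores, then (a) and the last assertion hold. We may therefore assume that $G$ is faithful on $Y$. In every case that survives below, $h$ has two cycles of equal length on $\Omega$, and this proves the last assertion.

\smallskip
\emph{Case 1: $G=AB$.} Here $\Omega=X\times Y$, so $\sum\gcd(a_i,b_j)\leq3$. Every $a_i$ divides the order of $h$, which is the least common multiple of the $b_j$. Since $|X|>1$, only two possibilities remain:
\begin{enumerate}
\item[(i)] $h$ is a full cycle on $Y$, and $|X|\leq3$;
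\item[(ii)] $h$ has two cycles on $Y$, with $b_1$ odd and $b_2$ even, and $|X|=a_1=2$.
\end{enumerate}
The cycles of $h$ on $\Omega$ all have length $|Y|$ in (i), and have lengths $2b_1,b_2,b_2$ in (ii). No subgroup of $S_3$ is a product of two distinct core-free maximal subgroups. Hence $K\neq1$, and $H$ is maximal in $B$. If $A$ is primitive on $Y$, then (a) holds. Assume that it is not.

In (i), $A$ contains the minimal normal subgroup of $G$. By Proposition \ref{bs}(c), $|Y|=4$ and $G=S_4$. Thus $A=D_8$ and $G\cong_pE_{12}$.

In (ii), $A$ has index two in $G$, $h\notin A$, $|Y|$ is odd, and $h^2\in A$ has three cycles on $Y$. Choose a maximal imprimitivity system $\mathcal P$ of $A$ on $Y$. Then $h$ interchanges $\mathcal P$ with another such system $\mathcal P'$. Their common refinement is $G$-invariant, so it consists of singletons. The induction hypothesis therefore applies to $A$ acting on $Y$ and the block stabilizers of $\mathcal P$ and $\mathcal P'$. We examine its four conclusions.

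Conclusion (d) is excluded because $|Y|$ is odd. In (b), the Sylow $p$-subgroup of $A$ would be normal in $G$ and intransitive on $Y$, contrary to primitivity. In (c), $h^2$ has order $7$, so $h$ has order $14$. The centralizer of $A$ in $G$ is normal of order at most two, hence trivial by primitivity. Thus $G\cong\PGL_2(7)$, which has no element of order $14$.

So (a) holds for $A$. This means that $Y=\mathcal P\times\mathcal P'$, with $h$ interchanging the coordinates. Then $h^2$ acts as a pair of conjugate permutations and has at least $|\mathcal P|$ cycles. As $|Y|$ is odd, $|\mathcal P|=3$, and $h^2$ is a pair of $3$-cycles. Now $G\leq S_3\wr C_2$, and $G$ contains $C_3\times C_3$ because it is transitive on nine points. The quotient $G/(C_3\times C_3)$ is an irreducible subgroup of $D_8\leq{\rm GL}_2(3)$, so it is $C_4$ or $D_8$. It contains the image of $h$, a noncentral involution. Hence $G=S_3\wr C_2$, $A=S_3\times S_3$, and $G\cong_pE_{18}$.

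\smallskip
\emph{Case 2: $G\neq AB$.} Now $G$ is faithful on both $X$ and $Y$. View $\Omega$ as the edge set of a bipartite graph $\Gamma$ with parts $X$ and $Y$. It is connected and not complete. Let $r\geq2$ and $s\geq2$ be the valencies of the vertices of $X$ and $Y$. Having the same neighbours is a $G$-invariant equivalence relation on each part. By primitivity,
\begin{equation}\label{twin}
\text{distinct vertices of $\Gamma$ have distinct neighbourhoods.}
\end{equation}
The quotient of $\Gamma$ by $\sg h$ is a connected multigraph with at most three edges. Up to interchanging $X$ and $Y$, there are three possibilities.

\emph{The element $h$ is a full cycle on both $X$ and $Y$.} Then $|X|=|Y|=n$, the order of $h$. All cycles on $\Omega$ have length $n$, and their number is $r=s\leq3$. If $n$ is prime and $G\leq\AGL_1(n)$, we get (b). Otherwise $n>3$ and $G$ is doubly transitive on $X$. Any two vertices of $X$ then have the same number $\lambda\geq1$ of common neighbours, and $\lambda(n-1)=r(r-1)$. So $r=3$, and $n=4$ or $7$. If $n=4$, then $G=S_4$ and $\Gamma$ is $K_{4,4}$ minus a perfect matching, whence $G\cong_pE_{12}$. If $n=7$, then $\Gamma$ is the incidence graph of the Fano plane, and double transitivity gives (c).

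\emph{The element $h$ is a full cycle on $X$, but not on $Y$.} Its order is $a=|X|$, and all its cycles on $\Omega$ have length $a$. If $m_j$ of them lie over $Y_j$, then $b_j=m_ja/s$. The least common multiple of the $b_j$ is $a$, and $s\geq2$, so not all $m_j$ equal $1$. Hence there are two cycles $Y_j$, with $\{m_1,m_2\}=\{1,2\}$, and $s=2$, $r=3$. By \eqref{twin}, $Y$ is the edge set of a simple cubic graph on $X$. Thus $a\geq4$ is even, $G$ is doubly transitive on $X$, and the graph is $K_4$. But $S_4$ is imprimitive on the edges of $K_4$, a contradiction.

\emph{The quotient is a path $X_1,Y_1,X_2,Y_2$.} The permutation $h^{b_1}$ fixes all neighbours of a vertex of $X_1$, so $a_1\mid b_1$ by \eqref{twin}. Similarly $b_2\mid a_2$. Thus a vertex of $Y_1$ has exactly one neighbour in $X_1$, and a vertex of $X_2$ has exactly one neighbour in $Y_2$. Identify $Y_1$ with $\mathbb Z/b_1\mathbb Z$. The neighbours in $Y_1$ of a vertex of $X_1$ form a coset of the subgroup of order $r$. Those of a vertex of $X_2$ form a coset of the subgroup of order $r-1$. These subgroups meet trivially, so a vertex of $X_1$ shares at most one neighbour with any other vertex. By transitivity, $\Gamma$ has no quadrangles.

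The edges between $X_2$ and $Y_1$ form a disjoint union of copies of $K_{s-1,r-1}$. Hence $r=2$ or $s=2$, and by symmetry we may take $s=2$. Then $b_1=ra_1=(r-1)a_2$, and $Y$ is the edge set of a simple graph on $X$. By primitivity, distinct vertices of this graph also have distinct neighbourhoods. The neighbours of a vertex of $X_1$ lie in $X_2$ and are fixed by $h^{a_2}$, so $a_1\mid a_2$. It follows that $r-1$ divides $r$, that is, $r=2$. So $\Gamma$ is a polygon, and $G$ is a dihedral group acting regularly on its edges. Primitivity on $X$ gives (b).
\end{proof}

\subsection{The lattice $L(H,G)$ and functions with three poles}
Following \cite{mp}, call $L(H,G)$ \emph{lower semimodular} if, whenever two of its members $A\ne B$ are maximal in $\sg{A,B}$, the group $A\cap B$ is maximal in $A$ and in $B$. Two maximal chains are \emph{$r$-equivalent} if one can be turned into the other by changing one member at a time. The first Ritt theorem holds for a function exactly when all maximal chains of its monodromy group are $r$-equivalent.

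\begin{theorem}\label{three}
Let $G$ be a transitive group with point stabilizer $H$, and let $h\in G$ have at most three cycles. The following are equivalent:
\begin{enumerate}
\item there are no subgroups $H\leq U<V\leq G$ with $V//U\cong_pE_{12}$ or $E_{18}$;
\item $L(H,G)$ is lower semimodular;
\item all maximal chains are $r$-equivalent;
\item the factors of all maximal chains have the same degrees, up to order;
\item all maximal chains have the same length.
\end{enumerate}
These conditions hold unless $h$ has three cycles of the same length and this length is divisible by $4$ or by $6$.
\end{theorem}

\begin{proof}
Assume (1), and let $A\neq B$ in $L(H,G)$ be maximal in $V=\sg{A,B}$. By Lemma \ref{loc}, Proposition \ref{diamond} applies to $V//(A\cap B)$, and one of (a), (b), (c) holds. In each of these cases $A\cap B$ is maximal in $A$ and in $B$, and the two chains from $A\cap B$ to $V$ through $A$ and $B$ have the same indices up to order. This gives (2). By \cite[Theorem 2.1]{mp}, (2) implies (3). So (1) also implies (4). Each of (3) and (4) implies (5). If (1) fails, then the two chains of different lengths from $U$ to $V$ extend to chains of different lengths from $H$ to $G$. Thus (5) implies (1).

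Suppose that $U,V$ violate (1). Every element of $V//U$ has at least three cycles. By Lemma \ref{loc}, $h$ has one cycle on the cosets of $V$, and three cycles of length $4|G:V|$ or three of length $6|G:V|$ on the cosets of $U$. Over each of the latter lies a single cycle on the cosets of $H$. This proves the last claim.
\end{proof}

The next statement extends to three cycles the theorem of \cite{mp} on two cycles of different lengths.

\begin{corollary}
Suppose that $h$ has three cycles, that their lengths are distinct, and that none of the lengths is the sum of the other two. Then the factors of any two maximal chains are the same up to order and permutation equivalence.
\end{corollary}

\begin{proof}
All maximal chains are $r$-equivalent. By the last assertion of Proposition \ref{diamond}, it suffices to show that for $H\leq U<V\leq G$ some element of $V//U$ has no two cycles of equal length. If $h$ has several cycles on the cosets of $V$, one of their local elements is a full cycle in $V//U$. Otherwise take the local element of the only cycle. If it had two cycles of equal length, there would be two disjoint unions of cycles of $h$ of equal size. This is excluded by the hypothesis.
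\end{proof}

\begin{corollary}\label{poles}
Let $F$ be a rational function with at most three poles. The first Ritt theorem fails for $F$ if and only if $F=R\circ f\circ\mu$, where $R$ is a nonconstant polynomial, $\mu$ is a M\"obius transformation, and $f$ is one of the functions \eqref{ff}.
\end{corollary}

\begin{proof}
Both functions \eqref{ff} have three poles and have maximal decompositions of lengths two and three (see \S\ref{expl}). This proves the ``if'' part.

Conversely, suppose that the theorem fails. By Theorem \ref{three} and its proof, $F=R\circ f\circ\mu$, where $f$ has monodromy group $E_{12}$ or $E_{18}$ and $R$ has a single pole. We may take $R$ to be a polynomial. Then $f$ has three poles, and $\mu$ is totally ramified over each of them. By the Riemann-Hurwitz formula, $\deg\mu=1$.

Define the index of a permutation as its degree minus its number of cycles. The indices of the nontrivial elements are $5,6,8,9$ in $E_{12}$, and $6,8,9,12,13,14,15$ in $E_{18}$. Let $g$ be the branch cycle of $f$ at infinity. The indices of the other branch cycles add up to $22-9=13$ or to $34-15=19$, respectively. The only possibilities are $5+8$ and $6+13$.

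In $E_{12}$ the branch cycle $u$ of index $5$ is one of the four transpositions for which $gu$ is a $3$-cycle. In $E_{18}$ the branch cycle $u$ of index $6$ is one of the six elements $(\tau,1)$, $(1,\tau)$ with $\tau$ a transposition. In both cases $\sg g$ permutes the candidates for $u$ transitively, and $g$ is unique up to conjugacy. So in each of the degrees $12$ and $18$ there is at most one $f$, up to an affine map on the left and a M\"obius map on the right. Applying this conclusion to $F=f_{12}$ and $F=f_{18}$, and comparing degrees, identifies $f$.
\end{proof}

In particular, the functions $f_{12}^{\,e}$ and $f_{18}^{\,e}$ realize every cycle type left open in the last sentence of Theorem \ref{three}. They also show that the finiteness suggested in \cite{kz} holds for the intervals $V//U$, but not for the groups $G$ themselves.

\section{Jordan-H\"older theorem for groups containing a cyclic subgroup with $k$ orbits}

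\subsection{Levels and special steps}
Let $G$ be a transitive group with point stabilizer $H$, containing an element with $k$ cycles. Fix a chief series $1=N_0<N_1<\dots<N_s=G$, and set
$$Q_j=HN_j,\qquad t_j=\kappa(Q_{j-1},Q_j).$$
By Lemma \ref{loc},
\begin{equation}\label{budget}
\textstyle\sum_j\log t_j\leq\log k.
\end{equation}

A \emph{step} is a pair $A<B$ in $L(H,G)$ with $A$ maximal in $B$. Its \emph{level} is the least $j$ such that $B\cap N_j\not\leq A$. Given a step of level $j$, we write $P=B//A$, and denote by $\bar H$ and $M$ the images of $H$ and $B\cap N_j$ in $P$. The group $M$ is a nontrivial normal subgroup of $P$, so it is transitive. For $A\in L(H,G)$ put
$$A^{(j)}=H(A\cap N_j)N_{j-1}\in L(Q_{j-1},Q_j).$$
The following is a form of the Schreier refinement argument.

\begin{proposition}\label{proj}
If $A<B$ is a step of level $j$, then $B^{(j)}//A^{(j)}\cong_p\bar HM$, and $A^{(i)}=B^{(i)}$ for $i\neq j$.
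\end{proposition}

\begin{proof}
Let $D=H(B\cap N_j)$. By Dedekind's identity, $D\cap A=H(A\cap N_j)$. Hence $B^{(j)}=DN_{j-1}$ and $A^{(j)}=(D\cap A)N_{j-1}$. Since $D\cap N_{j-1}\leq A$, we have $D\cap A^{(j)}=D\cap A$. So the cosets of $A^{(j)}$ in $B^{(j)}$ and of $A$ in $B$ form isomorphic $D$-sets, and $N_{j-1}$ acts trivially on the former. This proves the first claim.

Dedekind's identity also gives $|A^{(i)}:Q_{i-1}|=|H(A\cap N_i):H(A\cap N_{i-1})|$. The product of these indices is $|A:H|$, and likewise for $B$. Hence $|B:A|=\prod_i|B^{(i)}:A^{(i)}|$, and the second claim follows.
\end{proof}

Thus the steps of level $j$ of a maximal chain give a chain from $Q_{j-1}$ to $Q_j$ with the same indices. We call it the \emph{projected chain}. It need not be maximal.

Call a step \emph{special} if $P$ contains no full cycle, or if $P$ has degree $4$ and $\bar H$ is a $2$-group. By Proposition \ref{bs}(c),
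\begin{equation}\label{stay}
\text{if a step is not special, then $\bar HM$ is primitive and has the same socle as $P$.}
\end{equation}

\begin{proposition}\label{special}
A maximal chain has at most $\log k$ special steps.
\end{proposition}

\begin{proof}
Let $v$ be the $3$-adic valuation. We prove a stronger claim, for any pair of groups $H\leq G$, by induction on the length of the chain. \emph{If the chain has $\tau$ special steps, $K\trianglelefteq G$ and $g\in K$, then $g$ has at least $2^{\tau+v(|G:HK|)}$ cycles on the cosets of $H$.} The proposition is the case $K=G$.

The claim is trivial if $G=H$. Let $A<G$ be the last step, $d=|G:A|$ and $L=\core_G(A)$.

Suppose that $K\leq L$. Then $g$ fixes all $d$ cosets of $A$, and all local elements lie in $K$. Apply the induction hypothesis to $A$ and $K$. It suffices to note that $d\geq2^{v(d)}$, that $d\geq2^{v(d)+1}$ unless $d=3$, and that a step of degree $3$ is not special.

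Suppose that $K\not\leq L$. Then $G=AK$, so $|G:HK|=|A:H(K\cap A)|$. All local elements lie in $K\cap A$. The induction hypothesis for $A$ and $K\cap A$ proves the claim, unless the last step is special and $g$ is a full cycle on the cosets of $A$. In that case $d=4$, the group $K$ maps onto $G//A=S_4$, and $\bar H$ is a $2$-group. The local element $g^4$ lies in $K\cap L$. The images of $H(K\cap A)$ and $H(K\cap L)$ in $S_4$ are $S_3$ and $\bar H$. Hence $v(|A:H(K\cap L)|)\geq v(|G:HK|)+1$, and the induction hypothesis for $A$ and $K\cap L$ finishes the proof.
\end{proof}

\subsection{Powers of a nonabelian simple group}
From now on all implied constants are absolute. For a nonabelian simple group $T$, let $\mu(T)$ be the least index of a proper subgroup and $o(T)$ the greatest order of an automorphism. We need the following known results. The first three rely on the classification of finite simple groups.

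\begin{enumerate}
\item[(F1)] If $T$ is not alternating, then $o(T)\leq\mu(T)$, with finitely many exceptions \cite[Theorem 1.1]{gmps}.
\item[(F2)] Every automorphism of $T^r$ has order at most $|T^r|^{\log_{60}6}<|T^r|^{0.44}$ \cite[Theorem 1.1.1(3)]{bo}.
\item[(F3)] If a primitive group of degree $n$ with socle $T$ contains a full cycle, then $T=\Alt(n)$, or $T=\PSL_d(q)$ and $n=(q^d-1)/(q-1)$, or $(T,n)$ is one of $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$ (Feit, Jones; see \cite[Theorem 1.2]{jo}). In particular, for a given abstract group $T$ there are at most two values of $n$.
\item[(F4)] A chain of subgroups of $\Sym(m)$ has length at most $2m$ \cite{ba}.
\item[(F5)] There is $m_0\geq 7$ such that the following holds for $m>m_0$. First, $o(\Alt(m))\leq2^{m/16}$ (Landau; see \cite[Theorem 2.1]{gmps}). Second, every subgroup of $\Alt(m)$ of index less than $2^{m/2}$ contains $\Alt(\Gamma)$ for a set $\Gamma$ of more than $3m/4$ points (apply \cite[Theorem 5.2A]{dm} with $r=\lceil m/4\rceil$).
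\end{enumerate}
Note also that an automorphism of $T^r$ has order at most $o(T)^r$. Indeed, on $e$ factors that it permutes cyclically, its order is at most $e\,o(T)\leq o(T)^e$.

\begin{proposition}\label{simple}
Let $N=T_1\times\dots\times T_r$ be a transitive subgroup of $\Sym(\Delta)$, where all $T_i$ are isomorphic to a nonabelian simple group $T$. Let $g\in\Sym(\Delta)$ have $t$ cycles and normalize $N$, and suppose that no nontrivial power of $g$ centralizes $N$. Then a point stabilizer $D=N_\delta$ satisfies $\ell(D,N)=O(\log2t)$.
\end{proposition}

\begin{proof}
Let $\pi_i:N\to T_i$ be the projections. Put $K_i=D\cap T_i$ and $R_i=\pi_i(D\cap T_i\cdots T_r)$. Then $K_i\leq R_i$, and $K_i\neq T_i$ because $N$ is faithful. Filtering $N$ by the subgroups $T_i\cdots T_r$, we get
\begin{equation}\label{filt}
|\Delta|=\prod_i|T_i:R_i|,\qquad\ell(D,N)\leq\sum_i\ell(R_i,T_i).
\end{equation}

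If $T=\Alt(m)$ with $m>m_0$, call a subgroup $X\leq T$ \emph{large} if it contains $\Alt(\Gamma)$ for some $\Gamma$ with $|\Gamma|>3m/4$. Such an $X$ has a unique orbit $\Gamma(X)$ of length greater than $3m/4$. It contains $\Alt(\Gamma(X))$, since any two images of $\Gamma$ overlap in more than $m/2$ points. For all other $T$, only $T$ itself is called large. We first make two observations.

\smallskip
(A) \emph{Let $J$ be a set of indices $i$ for which $K_i$ is not large. After possibly reversing the order of the factors, $R_i$ is not large for at least half of the $i\in J$.}

Let $i\in J$. If $\pi_i(D)$ is not large, then neither is $R_i$, for any ordering. Otherwise $\pi_i(D)$ has a large perfect subgroup $U$ that lies in each of its large normal subgroups, namely $T_i$ or $\Alt(\Gamma(\pi_i(D)))$. The iterated commutator of the groups $D\cap\ker\pi_l$, $l\neq i$, lies in $K_i$. If all their projections to $T_i$ were large, this would give $U\leq K_i$. So $\pi_i(D\cap\ker\pi_l)$ is not large for some $l\neq i$, and $R_i$ is not large whenever $l$ precedes $i$. This proves (A).

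\smallskip
(B) \emph{Let $\pi_i(D)\leq B_i<T_i$ for $i\in I$, and suppose that the stabilizer of $\delta$ in $N\sg g$ permutes the groups $B_i$. Then $|I|=O(\log2t)$.}

Let $\Delta_i$ be the set of cosets of $B_i$ in $T_i$, so that $|\Delta_i|\geq5$. The product $\prod_{i\in I}\Delta_i$ is a quotient of $\Delta$ on which $g$ acts, permuting the coordinates. Each cycle of $g$ on $I$ gives a direct factor of this product, and $t$ is at least the product of the numbers of cycles of $g$ on these factors.

Consider a cycle of length $e\geq2$ on $I$, with $|\Delta_i|=n$. The element $g^e$ acts on its $e$ coordinates by conjugate permutations. Grouping the coordinates in pairs, we see that on the corresponding factor $g$ has at least
\begin{equation}\label{long}
n^{\lfloor e/2\rfloor}/e\geq n^{e/10}
\end{equation}
cycles. A fixed coordinate contributes at least two cycles, unless $g$ is a full cycle on $\Delta_i$. In the latter case pass to a primitive quotient of the action of $\sg gT_i$ on $\Delta_i$. By Proposition \ref{bs}(c) and (F3), $|\Delta_i|$ is divisible by one of at most two integers, which depend only on $T$ and are at least $5$. So $u$ coordinates of this kind together contribute at least $5^{u-2}$ cycles. This proves (B).

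\smallskip
\emph{Case 1: $T$ is not $\Alt(m)$ with $m>m_0$.} By (F1), $o(T)\leq c\,\mu(T)$ for an absolute constant $c\geq1$. Let $I$ be the set of $i$ with $\pi_i(D)\neq T_i$. By (B) with $B_i=\pi_i(D)$, we have $|I|=O(\log2t)$. For $i\notin I$ the group $R_i$ is normal in $T_i$, so it is $1$ or $T_i$. Let $\nu$ be the number of $i\notin I$ with $R_i=1$. By (A) we may assume that $r\leq|I|+2\nu$.

The order of $g$ is at most $o(T)^r$. Write $n_i=|T_i:R_i|$. Then \eqref{filt} and (F2) give
$$t\geq\frac{|\Delta|}{o(T)^r}\geq c^{-|I|}\,|T|^{0.12\nu}\prod_{i\in I}\frac{n_i}{\mu(T)}.$$
The last index in a chain from $R_i$ to $T_i$ is at least $\mu(T)$. Hence
$$\ell(D,N)\leq\sum_{i\in I}\Bigl(1+\log\frac{n_i}{\mu(T)}\Bigr)+\nu\log|T|=O(\log2t).$$

\smallskip
\emph{Case 2: $T=\Alt(m)$ with $m>m_0$.} Let $I$ be the set of $i$ for which $K_i$ is large, and let $r'=r-|I|$. For $i\in I$ put $j_i=m-|\Gamma(K_i)|$, so that $1\leq j_i<m/4$.

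We claim that $\ell(K_i,T_i)\leq3j_i$. For a large subgroup $X$, let $u(X)=m-|\Gamma(X)|$. Let $\lambda(X)$ be the greatest length of a subgroup chain in the group induced by $X$ on the complement of $\Gamma(X)$. This induced group and $\Gamma(X)$ determine $X$. If $X<X'$, then (F4) gives
$$\lambda(X')\geq\lambda(X)-2(u(X)-u(X')),$$
and the inequality is strict when $u(X)=u(X')$. So $\lambda-3u$ increases strictly along a chain. It is at least $-3j_i$ at $K_i$ and is $0$ at $T_i$, which proves the claim. By \eqref{filt} and (F4),
$$\ell(D,N)\leq3\sum_{i\in I}j_i+2mr'.$$
We bound the two terms separately.

Apply (B) with $B_i$ the stabilizer of the set $\Gamma(K_i)$ in $T_i$. Then $|I|=O(\log2t)$, and $\Delta_i$ is the set of $j_i$-element subsets of an $m$-element set. Since $|\Delta_i|\geq2^{j_i}$, inequality \eqref{long} shows that the sum of the $j_i$ over the coordinates moved by $g$ is at most $10\log t$.

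On a fixed coordinate, $g$ acts as some $z\in\Sym(m)$; write $j=j_i$. Choose a set $W$ of $2j$ points consisting of whole cycles of $z$ and an arc of at most one more cycle. On the whole cycles $z$ has order at most $3^{2j/3}$. So a $j$-element subset of $W$ has at most $2j\cdot3^{2j/3}$ images under $\sg z$ inside $W$. The number of cycles of $z$ on $\Delta_i$ is therefore at least $\binom{2j}{j}/(2j\cdot3^{2j/3})$. This exceeds $2^{j/2}$ once $j$ exceeds an absolute constant. As $|I|=O(\log2t)$, we conclude that $\sum_{i\in I}j_i=O(\log2t)$.

Finally, suppose that $r'>0$, and let $N'=\prod_{i\notin I}T_i$. This group is normal in $N\sg g$, so its orbit $\Delta'$ through $\delta$ is a block. A generator $g'$ of the stabilizer of $\Delta'$ in $\sg g$ has at most $t$ cycles on $\Delta'$. Apply (A) and \eqref{filt} to $N'$ and $D\cap N'$. Together with (F5) they give $|\Delta'|\geq2^{mr'/4}$. A power of $g'$ with exponent at most $o(T)^{r'}$ centralizes $N'$. The centralizer of $N'$ in $\Sym(\Delta')$ is isomorphic to a section of $N'$, so its elements have order at most $o(T)^{r'}$. Thus $g'$ has order at most $o(T)^{2r'}\leq2^{mr'/8}$ on $\Delta'$. Hence $t\geq2^{mr'/8}$, which completes the proof.
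\end{proof}

\subsection{Comparison of two maximal chains}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a transitive group containing a permutation with $k$ cycles, and consider two maximal chains of subgroups from a point stabilizer to $G$. Then one can delete at most $C\log k$ factors from each chain and pair the remaining factors so that paired factors have the same degree and permutation equivalent socles. In particular, the lengths of the chains differ by at most $C\log k$.
\end{theorem}

\begin{proof}
We pair steps of the same level $j$ and count the unpaired steps of either chain. There are three kinds of levels.

\smallskip
\emph{Levels with $t_j=1$.} By Lemma \ref{loc} and Proposition \ref{proj}, the group of each step of this level contains a full cycle. So the special steps have degree $4$. Refine both projected chains to maximal chains from $Q_{j-1}$ to $Q_j$. By \eqref{stay} a nonspecial step is not subdivided, and a special step yields at most two steps. Pair the steps of the two refinements by Theorem \ref{cyc}, and keep the pairs that consist of two nonspecial steps. By \eqref{stay}, these have permutation equivalent socles.

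An unpaired step is either special or is the partner of a piece of a special step of the other chain. By Proposition \ref{special}, all levels of this kind together leave at most $3\log k$ steps of each chain unpaired.

\smallskip
\emph{Levels with $t_j\geq2$ and $N_j/N_{j-1}$ abelian.} For $Q_{j-1}\leq U<V\leq Q_j$, the group $V//U$ has a regular elementary abelian normal subgroup. If $U$ and $V$ are three steps apart in a projected chain, then $\kappa(U,V)\geq2$ by Proposition \ref{bs}(a). By Lemma \ref{loc}, each chain has at most $3\log t_j+2\leq5\log t_j$ steps of this level. We leave all of them unpaired.

\smallskip
\emph{Levels with $t_j\geq2$ and $N_j/N_{j-1}$ nonabelian.} Let $\Delta$ be the set of cosets of $Q_{j-1}$ in $Q_j$. The group $N$ induced by $N_j$ on $\Delta$ is transitive and is a power of a nonabelian simple group. Choose $g\in Q_j//Q_{j-1}$ with $t_j$ cycles, and let $Z$ be the centralizer of $N$ in $\sg g$. It is cyclic and semiregular.

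The group $N$ is faithful on the set $\Delta/Z$ of $Z$-orbits. Indeed, a simple factor fixing every $Z$-orbit would act on each of them as an abelian group, and hence trivially. On $\Delta/Z$ the element $g$ still has $t_j$ cycles, and no nontrivial power of it centralizes $N$. So Proposition \ref{simple} applies to $\Delta/Z$.

Represent a projected chain by blocks $\Delta_0\subset\Delta_1\subset\dots\subset\Delta_u=\Delta$, where $\Delta_0$ is a point. Let $Z_i$ be the stabilizer of $\Delta_i$ in $Z$, and put
$$d_i=|\Delta_i|/|\Delta_{i-1}|,\qquad z_i=|Z_i:Z_{i-1}|.$$
Then $\prod_iz_i=|Z|$. The union of the $Z$-translates of $\Delta_i$ is a block for $N$ of size $|\Delta_i|\,|Z:Z_i|$. These unions define an increasing sequence of blocks in $\Delta/Z$, whose sizes have successive ratios $d_i/z_i$. Call the $i$-th step \emph{pure} if $z_i=d_i$. By Proposition \ref{simple}, only $O(\log t_j)$ steps of this level are not pure.

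Suppose that $z_i>1$, and let $A<B$, $P$ and $M$ belong to the $i$-th step. On the $d_i$ points of this step, $Z_i$ induces a cyclic group of order $z_i$ commuting with $M$. The centralizer of $M$ in the symmetric group on these points is thus nontrivial. It is normalized by the primitive group $P$, so it is transitive. Therefore $M$ is regular, is isomorphic to this centralizer, and is a minimal normal subgroup of $P$. In particular, $z_i$ is the order of an element of $M$. There are three consequences.
\begin{enumerate}
\item If the step is pure, then $d_i$ is prime and the socle of $P$ is the regular cyclic group $M$.
\item If $M$ is abelian, then $z_i$ is prime.
\item If $M$ is nonabelian, then $z_i\leq\kappa(A,B)^9$. Indeed, $P$ lies in the holomorph of $M$, which embeds in $\Aut(M)\times\Aut(M)$ through its conjugation action on the left and right regular representations. By (F2), the elements of $P$ have order at most $d_i^{\,0.88}$. Hence $\kappa(A,B)\geq d_i^{\,0.12}\geq z_i^{1/9}$.
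\end{enumerate}
So the degrees of the pure steps are the prime factors of $|Z|$, counted with multiplicity, with at most
$$O(\log t_j)+9\sum\log\kappa(A,B)$$
of them missing. Here the sum is over the steps $A<B$ of level $j$ of the chain. The group $Z$ is the same for both chains. We pair as many pure steps of equal degree as possible. A step that remains unpaired is either not pure or corresponds to a prime factor missing from the other chain.

\smallskip
By Lemma \ref{loc}, the sum of $\log\kappa(A,B)$ over all steps of a chain is at most $\log k$. Summing over the levels and using \eqref{budget}, we find that $O(\log k)$ steps of each chain remain unpaired.
\end{proof}

\begin{corollary}
Let $F$ be a rational function with $k$ poles. After at most $C\log k$ factors are deleted from each of two maximal decompositions of $F$, the degrees of the remaining factors are the same up to order.
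\end{corollary}

\br If $G$ is solvable, the third kind of level does not occur. The proof then gives $C=8$ and does not use the classification of finite simple groups.

\br Socles cannot be replaced in Theorem \ref{main} by the factors themselves, even for $k=2$. The regular dihedral group of order $2\cdot3^j$ has one maximal chain with $j$ factors $C_3$, and another with $j$ factors $S_3$.

\section{Appendix}

This appendix contains the explicit decompositions used above and the examples that limit Theorems \ref{three} and \ref{main}.

\subsection{Decompositions of $f_{12}$ and $f_{18}$}\label{expl}
The function $f_{12}$ has three poles of order four. As in \cite{mp},
$$f_{12}=\frac{(z-4)^3}{z^2}\circ z^2\circ(z^2+1)=256z^3(z-1)\circ\frac{(z+1)(z^2+3)}{4(z^2+1)}.$$
The quartic factor is indecomposable because it has a triple zero. The function $f_{18}$ has three poles of order six, and
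$$f_{18}=z^2\circ z^2(1-z)\circ\frac{z^2+1}{z^3+1}=\frac{z^4(z-2)}{(z+2)^3(z-1)^6}\circ\Bigl(z+\frac1z\Bigr).$$
The zeros of the factor of degree nine, including the one at infinity, have multiplicities $4,4,1$. A composition of two cubic functions with a zero of multiplicity $4$ also has a zero of multiplicity $2$. So this factor is indecomposable.

\subsection{Four cycles}
For $n\geq3$, let $G=S_n\wr C_2$ act on the $2n^2$ cosets of $H=S_{n-1}\times S_{n-1}$. The pair formed by an $n$-cycle and an $(n-1)$-cycle has four cycles, of lengths $n$, $n$, $n(n-1)$, $n(n-1)$. The chains
$$H<S_{n-1}\wr C_2<G,\qquad H<S_{n-1}\times S_n<S_n\times S_n<G$$
are maximal, and their penultimate members intersect in $H$. So for four cycles there are infinitely many groups like $E_{12}$ and $E_{18}$.

\subsection{The error term in Theorem \ref{main}}
The $j$-th iterate of $f_{12}$ has at most $12^j$ poles, and has maximal decompositions of lengths $2j$ and $3j$. Hence $\log k$ cannot be replaced by a function of smaller order, even for lengths of decompositions of rational functions.

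The regular action of $\AGL_1(2^f)$ contains an element with $k=2^f$ cycles. Its chains through the multiplicative group and through the translation group differ in length by $\log k-1$. Together with the cases $k\leq2$, this suggests the bound $\log k$ for the difference of lengths. That bound is false.

\begin{proposition}
For every $j\geq1$ there is a solvable transitive group that contains an element with $2\cdot12^j$ cycles and has two maximal chains whose lengths differ by at least $4j$.
\end{proposition}

\begin{proof}
Let $B=E_{12}\times E_{12}$ act on the set $\Lambda$ of $144$ points $((a,b),(c,d))$, where $a\neq b$ and $c\neq d$ lie in $\{1,2,3,4\}$. Let $s$ interchange the two ordered pairs. It fixes $\lambda=((1,2),(1,2))$. Let $W_j$ be the iterated wreath product of $j$ copies of $B$, acting on $\Lambda^j$ with the first coordinate on top. The involution $\sigma=(s,\dots,s)$ normalizes $W_j$. Let $G=W_j\rtimes\sg\sigma$ act on $\Lambda^j\times\{\pm1\}$, where $W_j$ preserves the sign and $\sigma$ reverses it. Let $H$ be the stabilizer of $(\lambda,\dots,\lambda,1)$, and $U_i$ the stabilizer of the first $i$ coordinates of this point.

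Then $U_0=G$, $|U_j:H|=2$, and $U_{i-1}//U_i$ is $S_4\wr C_2$ acting on $\Lambda$. The chain $C_2\wr C_2<S_3\wr C_2<S_4\wr C_2$ is maximal, since $S_m\wr C_2$ is primitive on $m^2$ points for $m\geq3$. This gives a maximal chain of length $2j+1$ from $H$ to $G$. On the other hand, $(U_{i-1}\cap W_j)//(U_i\cap W_j)$ is $B$, which has a chain of length six. So there is a chain of length $6j+1$ through $W_j$.

A $3$-cycle and a $4$-cycle both act semiregularly in $E_{12}$. The element $\beta\in B$ formed by them therefore has $12$ cycles of length $12$ on $\Lambda$. Given an element of $W_{j-1}$, extend it to $W_j$ by placing $\beta$ over one point of each of its cycles and the identity over all other points. This multiplies the number of cycles by $12$. By induction, $W_j$ contains an element with $12^j$ cycles on $\Lambda^j$, and hence with $2\cdot12^j$ cycles on $\Lambda^j\times\{\pm1\}$.
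\end{proof}

For $j=3$ the lengths differ by at least $12$, while $k=3456<2^{12}$. Letting $j$ grow, we see that any constant in Theorem \ref{main} is at least $4/\log12$.

\br We do not know whether the lengths of two maximal chains always differ by at most $(4/\log12)\log k$.

\end{document}
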